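\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Isospectrality, heat content and the centroid of half a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Van den Berg, Dryden and Kappeler showed that two isospectral planar sets of Chapman have different heat contents, and found the leading term of each for large time. We give a proof in which no trigonometric integral is evaluated: each leading coefficient is read off from the centroid of half a square. We also replace their perturbation argument for Schr\"odinger operators by a positivity argument. This decides exactly which members of each of their isospectral families have the same heat content.
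\end{abstract}

\noindent Mathematics Subject Classification (2020): 58J53; 35P10; 35K05.

\noindent\textbf{Keywords}: Heat content, isospectral, Chapman bands, centroid, Schr\"odinger operators.

\section{Introduction}\label{sec1}

Let $M\subset\R^2$ be an open set of finite area $|M|$. Write $\lambda_1\le\lambda_2\le\dots$ for the eigenvalues of its Dirichlet Laplacian, and $\phi_1,\phi_2,\dots$ for a corresponding orthonormal basis of real eigenfunctions. The heat trace and the heat content of $M$ are
\begin{equation}\label{e1}
Z_M(t)=\sum_{j\ge1}e^{-t\lambda_j},\qquad
Q_M(t)=\sum_{j\ge1}e^{-t\lambda_j}\Big(\int_M\phi_j\Big)^2,\qquad t>0.
\end{equation}
The same definitions apply to a Schr\"odinger operator on $[0,1]$ with Dirichlet boundary conditions. Two sets, or two potentials, are \emph{isospectral} if they have the same eigenvalues with multiplicities, and \emph{isoheat} if their heat contents agree for all $t>0$.

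Parseval's identity gives $\sum_j(\int_M\phi_j)^2=|M|$, and therefore
\begin{equation}\label{e2}
0\le Q_M(t)-e^{-t\lambda_1}\Big(\int_M\phi_1\Big)^2\le |M|\,e^{-t\lambda_2}.
\end{equation}
Letting $t\to\infty$ and removing one exponential at a time, we see that $Q_M$ determines the total coefficient of each exponential in \eqref{e1}; compare \cite{MM}.

The question whether the spectrum determines the heat content was raised by Gilkey \cite{G}. Van den Berg, Dryden and Kappeler \cite{BDK} answered it in the negative. Their principal example with Dirichlet boundary conditions is a pair of two-piece sets, or bands, due to Chapman \cite{C}. They quote the isospectrality, apply \eqref{e2}, and find the two leading coefficients from four trigonometric double integrals: a norm and a mean on a rectangle, and a norm and a mean on a triangle. Comer and McDonald \cite{CM} later put forward a longer route to the non-isoheat statement, through series for the torsional rigidities $\int_0^\infty Q_M(t)\,dt$. It does not address the large-time terms.

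In Section \ref{sec2} we prove the theorem of \cite{BDK} in full, including the isospectrality and both constants. The rectangle and the triangle are treated together, as halves of one square. Their first eigenfunctions then come already normalised, and one change of variables turns the integral of each into a centroid. We keep the use of \eqref{e2} from \cite{BDK}, and the matching of the spectra is Chapman's. Odd reflection is classical, as is the substitution that turns eigenfunctions of the square into polynomials, which is used in the study of nodal lines (see \cite{BH}). What we add is that this substitution preserves each half of the square and has the ground state of the square, up to a constant, as its Jacobian.

In Section \ref{sec3} we turn to the isospectral potentials $\gamma_n(s)$ of P\"oschel and Trubowitz \cite{PT}. It is shown in \cite{BDK}, by expanding every Fourier coefficient at $s=0$, that the heat content is not constant in $s$. We use a single coefficient, which has a positive integrand, and obtain a statement for all $s$. The Appendix gives a shortened derivation of the two remaining theorems of \cite{BDK}, on self-similar bands. No result of \cite{BDK} is used in any proof. Its statements are cited by their numbers in the arXiv version dated 27 January 2014.

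\section{Heat content and the Chapman bands}\label{sec2}

Let $S=(-1,1)^2$, let $U$ be a unit square, and consider the following two halves of $S$:
\[
T=\{(x,y)\in S: x>y\},\qquad R=\{(x,y)\in S: x>0\}.
\]
Thus $T$ is a right isosceles triangle with legs of length $2$, and $R$ is a $1\times2$ rectangle. Chapman's bands are the disjoint unions
\[
A=T\sqcup U,\qquad B=R\sqcup 2^{-1/2}T.
\]

We recall the reflection principle. Let $H$ be $T$ or $R$, and call a function on $S$ odd if it changes sign under reflection in the line that cuts off $H$. The map $u\mapsto\sqrt2\,u|_H$ is a bijection from the odd functions in $W^{1,2}_0(S)$ onto $W^{1,2}_0(H)$, and it preserves both the $L^2$ norm and the Dirichlet integral. So it carries an orthonormal basis of odd eigenfunctions of $S$ to an orthonormal basis of eigenfunctions of $H$.

\begin{theorem}[{\cite[Theorem 7]{BDK}}]\label{the1}
The bands $A$ and $B$ are isospectral, and as $t\to\infty$,
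\[
Q_A(t)=\frac{1024}{9\pi^4}e^{-5\pi^2t/4}+O(e^{-2\pi^2t}),\qquad
Q_B(t)=\frac{1152}{9\pi^4}e^{-5\pi^2t/4}+O(e^{-2\pi^2t}).
\]
In particular they are not isoheat.
\end{theorem}

\begin{proof}
\emph{The spectra.} We measure eigenvalues in units of $\pi^2/4$. The square $S$ has the orthonormal basis of eigenfunctions
\[
e_{m,n}(x,y)=\sin\frac{m\pi(x+1)}2\,\sin\frac{n\pi(y+1)}2,\qquad m,n\ge1,
\]
with eigenvalues $m^2+n^2$. Reflection in $x=0$ multiplies $e_{m,n}$ by $(-1)^{m+1}$, and reflection in $x=y$ exchanges $e_{m,n}$ and $e_{n,m}$. Each of the four pieces therefore has one eigenvalue $m^2+n^2$ for each pair $(m,n)$ listed here:
\[
\begin{array}{ll@{\qquad}rl}
R:& m\text{ even}, & U:& m,n\text{ even},\\[2pt]
T:& m>n, & 2^{-1/2}T:& m>n,\ m\equiv n \ (\mathrm{mod}\ 2).
\end{array}
\]
The right column follows by scaling $S$ and $T$, using $2(k^2+l^2)=(k+l)^2+(k-l)^2$ for the latter. In each row, the left entry exceeds the right entry by one eigenvalue for each unordered pair of opposite parity. Hence $A$ and $B$ are isospectral. Their spectrum begins $5,8$, and the eigenvalue $5$ belongs to $T$ in $A$ and to $R$ in $B$. By \eqref{e2}, it remains to find $\int_H\phi_1$ for $H=T$ and $H=R$.

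\smallskip
\emph{The centroid.} Write $H=\{z\in S:z\cdot\nu>0\}$ with $|\nu|=1$, and put
\[
\Phi(x,y)=\Big(\sin\frac{\pi x}2,\ \sin\frac{\pi y}2\Big).
\]
This map commutes with both reflections, and it is a diffeomorphism of $H$ onto itself because $\sin(\pi x/2)$ is an odd increasing diffeomorphism of $(-1,1)$. Its Jacobian is $\frac{\pi^2}{4}e_{1,1}$.

By the double angle formula, $2e_{1,1}\Phi=-(e_{2,1},e_{1,2})$. So $2e_{1,1}\,\Phi\cdot\nu$ is an odd eigenfunction of $S$ with norm $1$ and eigenvalue $5$, and we may take $\phi_1=2\sqrt2\,e_{1,1}\,\Phi\cdot\nu$ on $H$. Substituting $z=\Phi(x,y)$ and using $|H|=2$, we get
\begin{equation}\label{e3}
\int_H\phi_1=\frac{8\sqrt2}{\pi^2}\int_H z\cdot\nu\,dz=\frac{16\sqrt2}{\pi^2}\,d_H,
\end{equation}
where $d_H$ is the distance from the centroid of $H$ to the cut. For the triangle this is a third of the altitude, $d_T=\sqrt2/3$, and for the rectangle $d_R=1/2$. The squares of \eqref{e3} are then $1024/(9\pi^4)$ and $128/\pi^4=1152/(9\pi^4)$.
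\end{proof}

\begin{remark}\label{rem1}
If the constants are not wanted, the second half of the proof can be replaced by a sign argument. The eigenvalue $2\pi^2$ is simple in both bands. In $A$ its eigenfunction is the ground state of $U$, which has positive integral. In $B$ it is $\sin\pi x\sin\pi y$ on $R$, which is odd in $y$. So $e^{-2\pi^2t}$ occurs in $Q_A$ and does not occur in $Q_B$.
\end{remark}

The examples with infinitely many components follow directly.

\begin{corollary}[{\cite[Corollary 8]{BDK}}]\label{cor1}
The bands $C=T\sqcup\bigsqcup_{j\ge0}2^{-j/2}U$ and $D=\bigsqcup_{j\ge0}2^{-j/2}R$ are isospectral. Their heat contents satisfy the expansions of Theorem \ref{the1} for $Q_A$ and $Q_B$ respectively.
\end{corollary}

\begin{proof}
The equality $Z_A=Z_B$ reads $Z_T(t)-Z_T(2t)=Z_R(t)-Z_U(t)$. Replacing $t$ by $2^jt$ and summing over $j\ge0$ gives $Z_C=Z_D$, so the spectra agree. They again begin $5\pi^2/4,\,2\pi^2$, with the first eigenvalue belonging to $T$ in $C$ and to $R$ in $D$. Now apply \eqref{e2} and \eqref{e3}.
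\end{proof}

\section{Heat content and isospectral potentials}\label{sec3}

For $n\in\N$, $s\in\R$ and $0\le x\le1$, let
\[
I_n(x)=\int_x^12\sin^2(n\pi r)\,dr,\qquad \theta_n(x;s)=1+(e^s-1)I_n(x).
\]
Since $0\le I_n\le1$, we have $\theta_n>0$. Define the potential
\[
\gamma_n(s)=-2\,\partial_x^2\log\theta_n(\,\cdot\,;s),
\]
so that $\gamma_n(0)=0$. As in \cite{BDK}, the starting point is the following result of P\"oschel and Trubowitz \cite[pp.~91--92]{PT}. The Dirichlet eigenvalues of $-d^2/dx^2+\gamma_n(s)$ on $[0,1]$ are the numbers $j^2\pi^2$, $j\in\N$, each of them simple, and for $j\ne n$ a normalised eigenfunction is
\begin{equation}\label{e4}
\phi_j(x)=\sqrt2\sin(j\pi x)-(e^s-1)\frac{\sqrt2\sin(n\pi x)}{\theta_n(x;s)}\int_x^12\sin(j\pi r)\sin(n\pi r)\,dr.
\end{equation}

Theorem 10 of \cite{BDK} asserts that $s\mapsto\gamma_n(s)$ is not an isoheat deformation. The theorem below contains this. The index $j=2n$ that we use already stands out in the Taylor expansions of \cite{BDK}, where it is also noted that reflected potentials are isoheat.

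\begin{theorem}\label{the2}
Let $n\in\N$ and $s,s'\in\R$. The isospectral potentials $\gamma_n(s)$ and $\gamma_n(s')$ are isoheat if and only if $|s|=|s'|$.
\end{theorem}

\begin{proof}
For $j=2n$ the integral in \eqref{e4} equals $-\frac4{3n\pi}\sin^3(n\pi x)$, and the first term of \eqref{e4} has mean zero. Hence the coefficient of $e^{-4n^2\pi^2t}$ in the heat content is $h(s)^2$, where
\[
h(s)=\int_0^1\phi_{2n}=\frac{4\sqrt2}{3n\pi}\int_0^1\frac{e^s-1}{\theta_n(x;s)}\,\sin^4(n\pi x)\,dx.
\]
This vanishes only at $s=0$, which already proves the assertion of \cite{BDK}.

For $s>0$ the fraction under the integral is $\big((e^s-1)^{-1}+I_n(x)\big)^{-1}$, which is positive and strictly increasing in $s$. So distinct values $s\ge0$ give distinct heat contents. Finally, $I_n(1-x)=1-I_n(x)$ gives $\theta_n(1-x;s)=e^s\theta_n(x;-s)$. Thus $\gamma_n(-s)$ is the image of $\gamma_n(s)$ under $x\mapsto1-x$, and these two potentials are isoheat.
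\end{proof}

\section{Appendix: Heat trace and heat content of self-similar bands}\label{sec4}

Let $P$ be a polygon with interior angles $\beta_i$, and set
\[
V=\sum_i\frac{\pi^2-\beta_i^2}{24\pi\beta_i},\qquad
W=\sum_i\int_0^\infty\frac{4\sinh((\pi-\beta_i)x)}{\sinh(\pi x)\cosh(\beta_ix)}\,dx.
\]
Van den Berg and Srisatkunarajah \cite{BS1,BS2} proved that there are constants $\delta_1,\delta_2>0$ such that, for $0<t\le1$,
\begin{align}
Z_P(t)&=\frac{|P|}{4\pi t}-\frac{|\partial P|}{8\sqrt{\pi t}}+V+O(e^{-\delta_1/t}),\label{e5}\\
Q_P(t)&=|P|-2|\partial P|\sqrt{t/\pi}+Wt+O(e^{-\delta_2/t}).\label{e6}
\end{align}
For $0<\alpha<1$ let $P_\alpha=\bigsqcup_{j\ge0}\alpha^jP$. This band has area $|P|/(1-\alpha^2)$ and perimeter $|\partial P|/(1-\alpha)$. The proof below rests on the same expansions and the same renewal equation as that of \cite{BDK}. We shorten it by writing down the periodic function directly and treating both quantities at once.

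\begin{theorem}[{\cite[Theorems 12 and 14]{BDK}}]\label{the3}
There are functions $p_1,p_2$ of period $2\log(1/\alpha)$ such that, as $t\downarrow0$,
\begin{align*}
Z_{P_\alpha}(t)&=\frac{|P_\alpha|}{4\pi t}-\frac{|\partial P_\alpha|}{8\sqrt{\pi t}}+\frac{V\log t}{2\log\alpha}+p_1(\log t)+O(e^{-\delta_1/(\alpha^2t)}),\\
Q_{P_\alpha}(t)&=|P_\alpha|-2|\partial P_\alpha|\sqrt{t/\pi}+\frac{Wt\log t}{2\log\alpha}+t\,p_2(\log t)+O(e^{-\delta_2/(\alpha^2t)}).
\end{align*}
\end{theorem}

\begin{proof}
Let $F_M(t)$ stand for $Z_M(t)$ or for $Q_M(t)/t$. In both cases, scaling and additivity give $F_{P_\alpha}(t)-F_{P_\alpha}(t/\alpha^2)=F_P(t)$. By \eqref{e5} or \eqref{e6} we can write
\[
F_P(t)=at^{-1}+bt^{-1/2}+v+r(t),\qquad t>0,
\]
with $r(t)=O(t^{-\kappa}e^{-\delta/t})$ for $t\le1$. Here $(\kappa,\delta)$ is $(0,\delta_1)$ or $(1,\delta_2)$ respectively. Put
\[
G(t)=F_{P_\alpha}(t)-\frac{at^{-1}}{1-\alpha^2}-\frac{bt^{-1/2}}{1-\alpha}-\frac{v\log t}{2\log\alpha}+\sum_{k\ge1}r(\alpha^{2k}t).
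\]
The series converges for every $t>0$, and
\[
G(t)-G(t/\alpha^2)=F_P(t)-at^{-1}-bt^{-1/2}-v-r(t)=0.
\]
So $G$ has period $2\log(1/\alpha)$ in $\log t$. For $t\le1$ the series is bounded in absolute value by a constant times
\[
t^{-\kappa}e^{-\delta/(\alpha^2t)}\sum_{k\ge1}\alpha^{-2k\kappa}e^{-\delta(\alpha^{-2k}-\alpha^{-2})},
\]
and the last sum is finite. Solving for $F_{P_\alpha}$ gives both expansions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} P. B\'erard, B. Helffer, \emph{Dirichlet eigenfunctions of the square membrane: Courant's property, and A. Stern's and \AA. Pleijel's analyses}, in Analysis and Geometry, Springer Proc. Math. Stat. \textbf{127}, 69--114 (2015).

\bibitem{BDK} M. van den Berg, E. B. Dryden, T. Kappeler, \emph{Isospectrality and heat content}, Bull. Lond. Math. Soc. \textbf{46}, 793--808 (2014); arXiv:1304.4030.

\bibitem{BS1} M. van den Berg, S. Srisatkunarajah, \emph{Heat equation for a region in $\R^2$ with a polygonal boundary}, J. Lond. Math. Soc. (2) \textbf{37}, 119--127 (1988).

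\bibitem{BS2} M. van den Berg, S. Srisatkunarajah, \emph{Heat flow and Brownian motion for a region in $\R^2$ with a polygonal boundary}, Probab. Theory Related Fields \textbf{86}, 41--52 (1990).

\bibitem{C} S. J. Chapman, \emph{Drums that sound the same}, Amer. Math. Monthly \textbf{102}, 124--138 (1995).

\bibitem{CM} J. Comer, P. McDonald, \emph{Torsional rigidity and isospectral planar sets}, arXiv:2105.07477 (2021).

\bibitem{G} P. Gilkey, \emph{Heat content, heat trace, and isospectrality}, Contemp. Math. \textbf{491}, 115--123 (2009).

\bibitem{MM} P. McDonald, R. Meyers, \emph{Dirichlet spectrum and heat content}, J. Funct. Anal. \textbf{200}, 150--159 (2003).

\bibitem{PT} J. P\"oschel, E. Trubowitz, \emph{Inverse Spectral Theory}, Pure and Applied Mathematics \textbf{130}, Academic Press, Boston, MA (1987).

\end{thebibliography}
\end{document}
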